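\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{On the inducibility of cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Pippenger and Golumbic from 1975 states that, for $k \geq 5$, iterated blow-ups of $C_k$ asymptotically maximise the number of induced $k$-cycles. It has been proved for $k=5$ and, very recently, for all sufficiently large $k$. The best general upper bound for an $n$-vertex graph has remained $2(n/k)^k$, due to Kr\'al', Norin and Volec. We improve this to $(5/4) \cdot (n/k)^k$ for every $k \geq 6$. For triangle-free graphs and $k \geq 7$ we obtain $(11/10) \cdot (n/k)^k$.
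\end{abstract}

\maketitle

\section{Introduction}

How many induced copies of a given graph $H$ can a graph on $n$ vertices contain? Write $D_H(G)$ for the number of vertex sets of $G$ which induce a copy of $H$, and $I_H(n)$ for the maximum of $D_H(G)$ over all $n$-vertex graphs $G$. Pippenger and Golumbic~\cite{PG} showed that $I_H(n)/\binom{n}{|H|}$ tends to a limit, which is called the \emph{inducibility} of $H$ and is denoted by $\ind(H)$.

If $H$ has $k$ vertices and $k$ divides $n$, then the balanced blow-up of $H$ has at least $(n/k)^k$ induced copies of $H$. Repeating the construction inside every part gives $\ind(H) \geq k!/(k^k-k)$. Cycles are believed to attain this lower bound.

\begin{conj}[\cite{PG}] \label{conj:PG}
If $k \geq 5$, then $\ind(C_k) = k!/(k^k-k)$.
\end{conj}

The results which apply to all lengths have the form $\ind(C_k) \leq c \cdot k!/k^k$. The value $c = 2e$ was obtained in~\cite{PG}. Hefetz and Tyomkyn~\cite{HT} lowered it to $128e/81$ for $k \geq 6$, Pfender and Phillips to $e$ (see~\cite{KNV}), and Kr\'al', Norin and Volec~\cite{KNV} to $2$. The conjecture itself was proved for $k=5$ by Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP}, and for all sufficiently large $k$ in two recent preprints~\cite{Long1, Long2}. Our main result improves the general constant from $2$ to $5/4$.

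\begin{theorem} \label{thm:main}
For all $n \geq k \geq 6$ we have $I_{C_k}(n) \leq \frac54 (n/k)^k$. In particular,
$$
\ind(C_k) \leq \frac{5}{4} \cdot \frac{k!}{k^k}.
$$
\end{theorem}

Grzesik and Kielak~\cite{GK} conjectured that, for $k \geq 5$, a triangle-free graph on $n$ vertices has at most $(n/k)^k$ induced $k$-cycles. This was confirmed for sufficiently large $k$ in~\cite{Long1}. Our argument comes within ten per cent of it for every $k \geq 7$.

\begin{theorem} \label{thm:trianglefree}
For all $n \geq k \geq 7$, every triangle-free graph on $n$ vertices has at most $\frac{11}{10} (n/k)^k$ induced $k$-cycles.
\end{theorem}

We do not settle either conjecture. The point of both theorems is that $k$ need not be large; for sufficiently large $k$ the exact results of~\cite{Long1, Long2} are stronger. We also note that the inducibility of graphs on six vertices was studied by computer, using flag algebras, in~\cite{Six}, and we make no claim to improve on such numerical bounds for $C_6$.

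The starting point of the proof is the method of~\cite{KNV}, which combines the exclusion principle of~\cite{PG} with averaging over the rotations of a cycle. We phrase it in terms of entropy, as was done for a related problem in~\cite{WZL}. The loss in this method comes from \emph{clones}, that is, vertices which can replace a vertex of the cycle. We give a small weight to every vertex which has few neighbours outside the neighbourhoods already exposed, and this suppresses the clones which resemble the vertex they replace. A clone which does not resemble it has many neighbours that the cycle must avoid. We make use of this by exposing a random clone together with the cycle.

\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} sets up the entropy framework and explains where the factor $2$ is lost. Section~\ref{sec:clone} contains the two entropy estimates, and in Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:trianglefree}. Two elementary computations, Claims~\ref{cl:calculus} and~\ref{cl:six}, are carried out in the appendix.

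\section{Preliminaries} \label{sec:prelim}

Throughout the paper we fix $k \geq 6$ and a graph $G = (V,E)$ on $n$ vertices with $D_k(G) := D_{C_k}(G) > 0$. The neighbourhood of a vertex $v$ is denoted by $N(v)$. Logarithms are natural and $x_+ = \max\{x,0\}$. We measure sets in units of $n/k$: for $U \subseteq V$ and $w : V \to \mathbb{R}$ we put
$$
m(U) = \frac{k}{n} |U| \qquad \textrm{and} \qquad m(w) = \frac{k}{n} \sum_{v \in V} w(v).
$$

Let $X = (X_i)_{i \in \Z_k}$ be chosen uniformly at random among the $2k D_k(G)$ labelled induced $k$-cycles of $G$, and let $N_i = N(X_i)$. The distribution of $X$ is invariant under the rotations and reflections of $\Z_k$; this is what we mean by \emph{symmetry}. The \emph{type} of a vertex $v \in V$, which may lie on the cycle, is $T(v) = \{i \in \Z_k : v \in N_i\}$. The sets $\{i-1,i+1\}$ and $\{i-1,i,i+1\}$ are called \emph{clone types}, and
$$
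V_i = \{v \in V : T(v) \setminus \{i\} = \{i-1,i+1\}\}
$$
is the set of \emph{clones} of $X_i$. The set $V_i$ is determined by $(X_j)_{j \neq i}$ and consists of the vertices which complete this path to an induced $k$-cycle. Hence, given $(X_j)_{j \neq i}$, the vertex $X_i$ is uniformly distributed in $V_i$.

We will use the two functions
$$
\varphi(x) = \begin{cases} x e^{1-x} & \textrm{if } 0 \leq x \leq 1, \\ 1 & \textrm{if } x \geq 1, \end{cases}
\qquad \qquad
\chi(x) = \begin{cases} 0 & \textrm{if } 0 \leq x \leq 1, \\ x - 1 - \log x & \textrm{if } x \geq 1. \end{cases}
$$
Both are non-decreasing.

\begin{obs} \label{obs:phi}
The following statements hold.
\begin{itemize}
\item[(a)] If $0 < x \leq y$ and $\lambda > 0$, then $\log x \leq \lambda x - 1 - \log \lambda + \log \varphi(\lambda y)$.
\item[(b)] If $x > 0$, then $\log x = x - 1 + \log \varphi(x) - \chi(x)$.
\item[(c)] If $0 \leq z < x$, then $\log (x-z) - \log x \leq \chi(x) - z$.
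\end{itemize}
\end{obs}

\noindent
Indeed, (a) follows from $\varphi(\lambda y) \geq \varphi(\lambda x) \geq \lambda x e^{1 - \lambda x}$, and (b) is immediate. For (c), use $\log(1 - z/x) \leq -z/x \leq -z$ if $x \leq 1$, and $\log(x-z) \leq x-z-1$ if $x \geq 1$.

For a random vertex $Y$ and a random variable $P$, let $h(Y \mid P) = H(Y \mid P) + \log(k/n)$, where $H$ is the Shannon entropy. Besides the chain rule, we only need the following form of Gibbs' inequality (see, e.g.,~\cite{CT}).

\begin{lemma} \label{lem:gibbs}
Let $w : V \to [0,\infty)$ be a random function which is determined by $P$ and always satisfies $w(Y) > 0$. Then
$$
h(Y \mid P) \leq \E \log m(w) - \E \log w(Y).
$$
In particular, if $Y$ always lies in a set $U$ determined by $P$, then $h(Y \mid P) \leq \E \log m(U)$.
\end{lemma}

For $1 \leq \ell \leq k-1$, let $h_\ell = h(X_\ell \mid X_0, \ldots, X_{\ell-1})$. Since $H(X) = \log(2k D_k(G))$ and $H(X_0) \leq \log n$, the chain rule gives
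\begin{equation} \label{eq:chain}
\log \frac{D_k(G)}{(n/k)^k} \leq h_1 + \cdots + h_{k-1} - \log 2.
\end{equation}
Our estimates for the right hand side will be sums of contributions of single vertices. As in~\cite{KNV}, we bound such sums by averaging over the symmetries of the cycle.

\begin{lemma} \label{lem:average}
Let $g$ be a real function on the subsets of $\Z_k$, and let
$$
\bar{g}(T) = \frac12 \sum_{i \in \Z_k} \big(g(T - i) + g(i - T)\big).
$$
If $\bar{g}(T) \leq K$ for every type $T$ which occurs with positive probability, then $\E\big[\frac{k}{n} \sum_{v \in V} g(T(v))\big] \leq K$.
\end{lemma}

\begin{proof}
By symmetry, $k \, \E g(T(v)) = \E \bar{g}(T(v)) \leq K$ for every $v \in V$.
\end{proof}

Finally, for $1 \leq \ell \leq k-2$, let
$$
A_\ell = N_{\ell-1} \setminus (N_0 \cup \cdots \cup N_{\ell-2}) \qquad \textrm{and} \qquad a_\ell = m(A_\ell).
$$
As $X_\ell \in A_\ell$, we have $h_\ell \leq \E \log a_\ell$. These are, in essence, the estimates used in~\cite{KNV}. In a balanced blow-up of $C_k$ they are sharp for $\ell \geq 3$, but $A_1 \cup A_2$ contains the whole of $V_0$, whose vertices can serve neither as $X_1$ nor as $X_2$. This costs a factor of $2$ if the parts are independent sets, and a factor of about $3/2$ if they are cliques.

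\section{Exposing a cycle together with a clone} \label{sec:clone}

In this section we bound the right hand side of~\eqref{eq:chain}. Fix the constants
$$
\alpha = \frac45, \qquad \beta = \frac23, \qquad \gamma = 1.188, \qquad \eta = \frac49.
$$
For $v \in V$, let
$$
p(v) = m(N(v) \setminus N_0) \qquad \textrm{and} \qquad q(v) = m\big(N(v) \setminus (N_0 \cup N_1)\big).
$$
Put $W(v) = \eta p(v)$ if $v \in N_0$, and $W(v) = q(v)$ otherwise. Let $\Gamma = (N_{-1} \cap N_1) \setminus N_2$, and note that $V_0 \subseteq \Gamma$. We define three weight functions, each of which vanishes outside the indicated set:
\begin{align*}
w_1(v) &= \varphi(\beta p(v)) \, \varphi(\gamma p(v)) && \textrm{for } v \in A_1, \\
w_2(v) &= \varphi(q(v))^2 && \textrm{for } v \in A_2, \\
w_3(v) &= e^{-W(v)} && \textrm{for } v \in \Gamma.
\end{align*}
The quantity
$$
\Delta = \E \big[\log \varphi(\gamma a_2) + \log \varphi(a_3) + \chi(a_3)\big]
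$$
will appear in the next two lemmas with opposite signs.

\begin{lemma} \label{lem:start}
We have
$$
h_1 + h_2 + h_3 - \log 2 \leq \E \Big[\frac{\alpha}{2} m(w_1) + \beta m(w_2) + a_3 \Big] - 3 - \log(\alpha \beta) - \Delta.
$$
\end{lemma}

\begin{proof}
The function $w_1$ is determined by $X_0$, and $w_2$ by $X_0$ and $X_1$. Moreover, $p(X_1) = a_2 > 0$ and $q(X_2) = a_3 > 0$. Lemma~\ref{lem:gibbs} therefore gives
\begin{align*}
h_1 - \log 2 &\leq \E \big[\log (m(w_1)/2) - \log \varphi(\beta a_2) - \log \varphi(\gamma a_2)\big], \\
h_2 &\leq \E \big[\log m(w_2) - 2 \log \varphi(a_3)\big], \\
h_3 &\leq \E \log a_3.
\end{align*}
We have $\log(m(w_1)/2) \leq \frac{\alpha}{2} m(w_1) - 1 - \log \alpha$. Since $m(w_2) \leq a_2$, Observation~\ref{obs:phi}(a) yields
$$
\log m(w_2) \leq \beta m(w_2) - 1 - \log \beta + \log \varphi(\beta a_2).
$$
Rewriting $\log a_3$ by Observation~\ref{obs:phi}(b) and adding up completes the proof.
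\end{proof}

Given $X$, let $Y$ be a uniformly random vertex of $V_0$. For $3 \leq j \leq k-3$, let
$$
B_j = N_{j-1} \setminus (N_{-1} \cup N_0 \cup \cdots \cup N_{j-2}),
$$
and let $U = B_3 \cup \cdots \cup B_{k-3} \cup V_{-2}$. This is a disjoint union, because $V_{-2} \subseteq N_{-1}$. Note also that $U$ is disjoint from $N_0 \cup N_1$.

\begin{lemma} \label{lem:rest}
We have
$$
\sum_{\ell=4}^{k-1} h_\ell \leq \E \Big[\gamma m(w_3) + \sum_{\ell=4}^{k-2} a_\ell + W(Y) - m(U \cap N(Y)) \Big] - (k-4) - \log \gamma + \Delta.
$$
\end{lemma}

\begin{proof}
Let $P_j = (X_{-1}, X_0, \ldots, X_j)$. By symmetry, $h(X_j \mid P_{j-1}) = h_{j+1}$. Expand the entropy of $(Y, X_3, \ldots, X_{k-2})$ given $P_2$ by the chain rule, once with $Y$ first and once with $Y$ last. This gives
\begin{equation} \label{eq:twoways}
\sum_{\ell=4}^{k-1} h_\ell = h(Y \mid P_2) + \sum_{j=3}^{k-2} h(X_j \mid P_{j-1}, Y) - h(Y \mid X).
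\end{equation}
We estimate the terms on the right in turn.

The function $w_3$ is determined by $P_2$, and $w_3(Y) = e^{-W(Y)}$. Moreover, $m(w_3) \leq m(N_1 \setminus N_2)$, and the latter has the same distribution as $a_2$. By Lemma~\ref{lem:gibbs} and Observation~\ref{obs:phi}(a),
\begin{equation} \label{eq:Y}
h(Y \mid P_2) \leq \E \big[\gamma m(w_3) + W(Y) + \log \varphi(\gamma a_2)\big] - 1 - \log \gamma.
\end{equation}

Since $Y$ is a clone of $X_0$, it is adjacent to none of $X_2, \ldots, X_{k-2}$. Hence, for $3 \leq j \leq k-3$, the vertex $X_j$ lies in $B_j \setminus N(Y)$, a set determined by $P_{j-1}$ and $Y$. As $m(B_j)$ has the same distribution as $a_{j+1}$, we get
\begin{equation} \label{eq:middle}
h(X_j \mid P_{j-1}, Y) \leq \E \log m(B_j \setminus N(Y)) \leq \E \big[a_{j+1} - m(B_j \cap N(Y))\big] - 1.
\end{equation}
For $j=3$ we have $B_3 \subseteq A_3$, so Observation~\ref{obs:phi}(a) with $\lambda = 1$ improves this to
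\begin{equation} \label{eq:three}
h(X_3 \mid P_2, Y) \leq \E \big[a_4 - m(B_3 \cap N(Y)) + \log \varphi(a_3)\big] - 1.
\end{equation}

The last vertex $X_{k-2}$ lies in $V_{-2} \setminus N(Y)$, while $h(Y \mid X) = \E \log m(V_0) = \E \log m(V_{-2})$. Furthermore, $m(V_{-2})$ has the same distribution as $m(V_3)$, and $V_3 \subseteq A_3$. Thus Observation~\ref{obs:phi}(c) and the monotonicity of $\chi$ give
\begin{equation} \label{eq:last}
h(X_{k-2} \mid P_{k-3}, Y) - h(Y \mid X) \leq \E \big[\chi(a_3) - m(V_{-2} \cap N(Y))\big].
\end{equation}
It remains to substitute~\eqref{eq:Y}, \eqref{eq:three}, \eqref{eq:last}, and~\eqref{eq:middle} for $4 \leq j \leq k-3$, into~\eqref{eq:twoways}.
\end{proof}

\section{Proof of the main result} \label{sec:main}

By~\eqref{eq:chain} and Lemmas~\ref{lem:start} and~\ref{lem:rest},
\begin{equation} \label{eq:master}
\log \frac{D_k(G)}{(n/k)^k} \leq \E L_1 + \E L_2 - (k-1) - \log(\alpha \beta \gamma),
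\end{equation}
where
$$
L_1 = \frac{\alpha}{2} m(w_1) + \beta m(w_2) + \gamma m(w_3) + \sum_{\ell=3}^{k-2} a_\ell
\qquad \textrm{and} \qquad
L_2 = W(Y) - m(U \cap N(Y)).
$$
We will bound both expectations in terms of types alone, which reduces Theorem~\ref{thm:main} to a statement about subsets of $\Z_k$.

We begin with $L_1$. The following claim, which is proved in the appendix, shows that a vertex of $\Gamma$ can have a large weight in $w_1$ or $w_2$ only at the expense of its weight in $w_3$.

\begin{claim} \label{cl:calculus}
For every $x \geq 0$ we have
$$
\frac{\alpha}{2} \varphi(\beta x) \varphi(\gamma x) + \gamma e^{-\eta x} \leq \gamma
\qquad \textrm{and} \qquad
\beta \varphi(x)^2 + \gamma e^{-x} \leq \gamma.
$$
\end{claim}

Every vertex of $\Gamma$ lies in exactly one of $A_1$ and $A_2$. Applying the first inequality of the claim on $\Gamma \cap A_1$, the second on $\Gamma \cap A_2$, and $w_1, w_2 \leq 1$ elsewhere, we obtain
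\begin{equation} \label{eq:L1}
L_1 \leq \frac{\alpha}{2} a_1 + \beta a_2 + \sum_{\ell=3}^{k-2} a_\ell + \Big(\gamma - \frac{\alpha}{2}\Big) m(\Gamma \cap A_1) + (\gamma - \beta) m(\Gamma \cap A_2).
\end{equation}
The right hand side has the form $\frac{k}{n} \sum_v g(T(v))$. Let $b = \bar{g}$ be the corresponding function from Lemma~\ref{lem:average}. Clearly $b(\emptyset) = 0$ and $b(\Z_k) = 0.4k$.

For any other $T \subseteq \Z_k$, call the maximal cyclic intervals of $T$ its \emph{runs}, and those of $\Z_k \setminus T$ its \emph{holes}. Let $\nu(T)$ be the number of adjacent pairs consisting of a run of length $1$ and a hole of length $1$. The first term of~\eqref{eq:L1} contributes $\alpha/2$ to $b(T)$ for every element of $T$. The next two contribute $\beta + \min\{|J|, k-3\} - 1$ for every hole $J$. The fourth contributes $\gamma - \alpha/2$ for every run of length at least $3$, and the fifth contributes $(\gamma - \beta) \nu(T)/2$. The lengths of the runs and holes add up to $k$, so
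\begin{equation} \label{eq:b}
b(T) - k = - 0.6 |T| + 0.788 \, r_3(T) - \sum_{\textrm{holes } J} \Big(\frac13 + (|J| - k + 3)_+\Big) + \frac{\gamma - \beta}{2} \, \nu(T),
\end{equation}
where $r_3(T)$ is the number of runs of length at least $3$.

We turn to $L_2$. Let $R = N(Y) \setminus N_0$. If $Y \notin N_0$, then $W(Y) = m(R \setminus N_1)$. If $Y \in N_0$, then, as $\eta \leq 1/2$,
$$
W(Y) = \eta \, m(R) \leq \frac12 m(R \setminus N_1) + \frac12 m(R \setminus N_{-1}) + \eta \, m(R \cap N_1 \cap N_{-1}).
$$
The reflection $i \mapsto -i$ preserves the distribution of $(X,Y)$, the set $R$ and the event $Y \in N_0$. Hence the first two terms on the right have the same expectation on this event. Since $U \cap N(Y) = U \cap R \subseteq R \setminus N_1$, it follows that
\begin{equation} \label{eq:L2}
\E L_2 \leq \E \big[m(R \setminus (N_1 \cup U)) + \eta \, m(R \cap N_1 \cap N_{-1})\big].
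\end{equation}
By the definition of $U$, a vertex $v \notin N_0 \cup N_1$ lies outside $U$ in exactly two cases: either $-1 \in T(v)$ and $T(v)$ is not a clone type, or $T(v) \subseteq \{-3,-2\}$. Accordingly, for $T \subseteq \Z_k$ and $i \in \Z_k$ we define $\omega(T,i)$ as follows.
\begin{itemize}
\item If $T$ contains both $i-1$ and $i+1$, then $\omega(T,i) = \eta$.
\item If $T$ contains exactly one of them, then $\omega(T,i) = 0$ when $T \setminus \{i\}$ is a clone type, and $\omega(T,i) = 1/2$ otherwise.
\item If $T$ contains neither, then $\omega(T,i)$ is half the number of sets among $\{i+2,i+3\}$ and $\{i-2,i-3\}$ which contain $T \setminus \{i\}$.
\end{itemize}
Averaging~\eqref{eq:L2} with its reflection gives
$$
\E L_2 \leq \E \Big[\frac{k}{n} \sum_{v \in R} \omega(T(v),0)\Big].
$$

Now fix $v \in V$ and condition on $(X_i)_{i \neq 0}$. This determines $V_0$, the set $T(v) \setminus \{0\}$ and the number $\omega(T(v),0)$, while $X_0$ and $Y$ are independent and uniform in $V_0$. Let $\rho$ be the proportion of vertices of $V_0$ which are adjacent to $v$. Then $0 \in T(v)$ with probability $\rho$, and $v \in R$ with probability $\rho(1-\rho)$. For every real $t$,
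\begin{equation} \label{eq:square}
\rho(1-\rho) \leq (1-\rho) t^2 + \rho (1-t)^2,
\end{equation}
the difference between the two sides being $(t - \rho)^2$. We are free to let $t$ depend on $T(v) \setminus \{0\}$. So suppose that a number $t(S,S')$ is given for every pair $S \subset S' \subseteq \Z_k$ with $|S'| = |S|+1$, and that these numbers are invariant under rotations and reflections. Define the \emph{cost} of $T$ by
\begin{equation} \label{eq:cost}
c(T) = b(T) + \sum_{i \notin T} \omega(T,i) \, t(T, T \cup \{i\})^2 + \sum_{i \in T} \omega(T,i) \big(1 - t(T \setminus \{i\}, T)\big)^2.
\end{equation}
By~\eqref{eq:L1}, \eqref{eq:square} and Lemma~\ref{lem:average},
\begin{equation} \label{eq:maxcost}
\E L_1 + \E L_2 \leq \max_T c(T),
\end{equation}
where the maximum is over the types which occur with positive probability.

\begin{lemma} \label{lem:cost}
The numbers $t(S,S')$ can be chosen so that $c(T) \leq k - 1.234$ for every $T \subseteq \Z_k$.
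\end{lemma}

\noindent
Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\alpha \beta \gamma = 0.6336$. By~\eqref{eq:master}, \eqref{eq:maxcost} and Lemma~\ref{lem:cost},
$$
\frac{D_k(G)}{(n/k)^k} \leq \frac{e^{-0.234}}{0.6336} < \frac{0.792}{0.6336} = \frac54.
$$
This proves the bound on $I_{C_k}(n)$. Dividing by $\binom{n}{k}$ and letting $n \to \infty$ gives the bound on $\ind(C_k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Up to symmetry, we set
\begin{equation} \label{eq:tsmall}
\begin{gathered}
t(\emptyset, \{0\}) = 0.85, \qquad t(\{0\}, \{0,2\}) = 1, \qquad t(\{0\}, \{0,3\}) = 0.65, \\
t(\{0,1\}, \{0,1,2\}) = 1, \qquad t(\{0,1\}, \{0,1,3\}) = 0.2.
\end{gathered}
\end{equation}
For $k=6$ there are only $13$ sets up to symmetry, and they are checked in the appendix.

\begin{claim} \label{cl:six}
If $k=6$, then~\eqref{eq:tsmall} can be extended so that $c(T) \leq 4.766$ for every $T \subseteq \Z_6$.
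\end{claim}

Suppose from now on that $k \geq 7$. Let $t(S, S \cup \{i\}) = 0.4$ whenever $S$ contains $i-1$ and $i+1$ and is not a clone type, and let $t = 1/2$ for all remaining pairs. The following values are read off from~\eqref{eq:b} and~\eqref{eq:cost}:
\begin{align*}
c(\emptyset) - k &= (0.85^2 - 1)k < -1.9, \\
c(\Z_k) - k &= (0.4 + 0.6^2 \eta - 1) k < -3, \\
c(\{0\}) - k &= -\tfrac{44}{15} + 0.15^2 + 0.5^2 + 1 + 0.65^2 < -1.238, \\
c(\{0,1\}) - k &= -\tfrac{38}{15} + 0.5^2 + 1 + 0.2^2 < -1.243, \\
c(\{0,2\}) - k = c(\{0,1,2\}) - k &= \alpha + \beta + \gamma - 4 + \eta/4 < -1.234.
\end{align*}

Let $T$ be a set which is not symmetric to any of these six, and consider the term of $i$ in~\eqref{eq:cost}. If both neighbours of $i$ lie in $T$, this term is $0.6^2 \eta = 0.16$ for $i \in T$, and $0.4^2 \eta < 0.0712$ for $i \notin T$. If exactly one neighbour lies in $T$, the term is at most $1/8$. The terms of all other $i$ add up to a number $\varepsilon$, which is $0.35^2 = 0.1225$ if $T$ is symmetric to $\{0,3\}$, is $0.8^2/2 = 0.32$ if $T$ is symmetric to $\{0,1,3\}$, and is $0$ otherwise.

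Combining this with~\eqref{eq:b} and $(\gamma - \beta)/2 < 0.261$, we see that $c(T) - k$ is at most $\varepsilon$ plus the sum of the following contributions.
\begin{itemize}
\item A run of length $j$ contributes $-0.6$ if $j=1$, $-0.95$ if $j=2$, and $0.718 - 0.44j$ if $j \geq 3$. In every case this is at most $-0.6$.
\item A hole of length at least $2$ contributes $-0.083$.
\item A hole of length $1$ contributes $-0.262$, plus $0.261$ for each adjacent run of length $1$.
\end{itemize}
Call a hole \emph{tight} if it and both adjacent runs have length $1$. A tight hole contributes $0.26$, and every other hole contributes a negative amount. Let $r$ be the number of runs, which is also the number of holes.

\medskip

\noindent \textbf{Case 1: $r \geq 3$}. Here $\varepsilon = 0$. If $r \geq 4$, then $c(T) - k \leq -0.34 r \leq -1.36$. If $r=3$, then at most two holes are tight since $k \geq 7$, and thus $c(T) - k \leq -1.8 + 0.52 = -1.28$.

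\medskip

\noindent \textbf{Case 2: $r = 2$}. No hole is tight, as $T$ is not a clone type. If $T$ is symmetric to $\{0,3\}$, then $c(T) - k \leq -1.2 - 0.166 + 0.1225 < -1.24$. If $T$ is symmetric to $\{0,1,3\}$, then $c(T) - k \leq -1.55 - 0.083 + 0.32 < -1.31$. Otherwise $\varepsilon = 0$. If some hole has length at least $2$, or no run has length $1$, then $c(T) - k \leq -1.283$. In the remaining case the runs have lengths $1$ and $k-3 \geq 4$, so that $c(T) - k \leq -0.6 - 1.042$.

\medskip

\noindent \textbf{Case 3: $r = 1$}. Now $\varepsilon = 0$ and $T$ is an interval of length $j \geq 4$. If $j \geq 5$, then $c(T) - k \leq -1.482$. If $j = 4$, then deleting either end of $T$ leaves a clone type. The terms of the two ends, for which we allowed $1/8$ each, therefore vanish, and $c(T) - k \leq -1.042 - 0.25 < -1.29$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
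Let $G$ be triangle-free and let $k \geq 7$. We repeat the argument with $\alpha = 1$. Lemma~\ref{lem:start} holds for every $\alpha > 0$, and the first inequality of Claim~\ref{cl:calculus} is not needed because $\Gamma \cap A_1 = \emptyset$. In~\eqref{eq:b} the term $-0.6|T|$ becomes $-0.5|T|$.

Since $Y$ is adjacent to $X_1$ and $X_{-1}$, the set $R$ is disjoint from $N_1 \cup N_{-1}$. Hence we may replace $\omega(T,i)$ by $0$ whenever $T$ contains a neighbour of $i$. We keep the values~\eqref{eq:tsmall}. No type contains two consecutive elements, so a type of size $r \geq 1$ has $r$ holes. Writing $\delta = (\gamma - \beta)/2 < 0.2607$, we obtain
$$
c(T) - k \leq
\begin{cases}
(0.85^2 - 1) k & \textrm{if } r = 0, \\
-17/6 + 0.15^2 + 1 + 0.65^2 & \textrm{if } r = 1, \\
-5/3 + \max\{2 \delta, 0.35^2\} & \textrm{if } r = 2, \\
-5/2 + 4 \delta & \textrm{if } r = 3, \\
(2 \delta - 5/6) r & \textrm{if } r \geq 4.
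\end{cases}
$$
Each of these numbers is less than $-1.145$. By~\eqref{eq:master} and~\eqref{eq:maxcost}, it follows that
\[
\frac{D_k(G)}{(n/k)^k} \leq \frac{e^{-0.145}}{\beta \gamma} < \frac{0.866}{0.792} < \frac{11}{10}. \qedhere
\]
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Claim~\ref{cl:calculus}]
Both inequalities are trivial for $x=0$. For $x>0$ they state that
$$
F_1(x) := \frac{\varphi(2x/3) \varphi(\gamma x)}{1 - e^{-4x/9}} \leq 2.97
\qquad \textrm{and} \qquad
F_2(x) := \frac{\varphi(x)^2}{1 - e^{-x}} \leq 1.782.
$$
We use the estimate $1 - e^{-y} = 2 e^{-y/2} \sinh(y/2) \geq y e^{-y/2} (1 + y^2/24)$, valid for $y \geq 0$.

The function $F_1$ is decreasing for $x \geq 3/2$. For $x \leq 3/2$ the estimate gives $F_1(x) \leq \frac32 e^{1 - 4x/9} \varphi(\gamma x)$. The last expression is decreasing for $x \geq 1/\gamma$, and for $x \leq 1/\gamma$ it equals
$$
\frac32 e^2 \gamma x e^{-(\gamma + 4/9) x} \leq \frac{3 e \gamma}{2 (\gamma + 4/9)} < 2.968.
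$$

The function $F_2$ is decreasing for $x \geq 1$. For $x \leq 1$ the estimate gives
$$
\log F_2(x) \leq f(x) := 2 + \log x - \frac{3x}{2} - \log \Big(1 + \frac{x^2}{24}\Big).
$$
The function $f$ is concave on $(0,1]$, so it lies below its tangent at $x_0 = 0.644$. Since $f(x_0) < 0.5769$ and $|f'(x_0)| < 10^{-4}$, we have $f(x) < 0.577 < \log 1.782$ on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:six}]
We write the subsets of $\Z_6$ as binary words, up to rotation and reflection. In addition to~\eqref{eq:tsmall}, set
\begin{gather*}
t(110100, 111100) = t(110100, 110110) = t(111010, 111110) = 0.2, \\
t(100100, 110100) = t(111100, 111110) = 0.3, \\
t(110100, 111010) = 0.8, \qquad t(101010, 111010) = 0,
\end{gather*}
and let $t = 1/2$ for all other pairs. The table lists all $13$ words. The second column comes from~\eqref{eq:b} and the third from~\eqref{eq:cost}. The values of $b(T)$ and $c(T)$ are rounded up to four decimal places.
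$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c}
T & b(T) & c(T) - b(T) & c(T) \\ \hline
000000 & 0 & 6 \cdot 0.85^2 & 4.3350 \\
100000 & 3.0667 & 0.15^2 + 0.5^2 + 1 + 0.65^2 & 4.7617 \\
110000 & 3.4667 & 0.5^2 + 1 + 0.2^2 & 4.7567 \\
101000 & 4.6547 & 0.5^2 \eta & 4.7658 \\
100100 & 4.1334 & 2 \cdot 0.35^2 + 2 \cdot 0.3^2 & 4.5584 \\
111000 & 4.6547 & 0.5^2 \eta & 4.7658 \\
110100 & 3.7940 & (0.8^2 + 0.7^2 + 0.8^2 + 0.2^2)/2 + 0.2^2 \eta & 4.7168 \\
101010 & 4.7640 & 0 & 4.7640 \\
111100 & 4.0547 & 0.3^2 + 2 \cdot 0.8^2 \eta & 4.7136 \\
111010 & 4.2427 & 0.2^2 + (1 + 2 \cdot 0.2^2) \eta & 4.7627 \\
110110 & 2.9334 & 2 \cdot 0.8^2 + 2 \cdot 0.5^2 \eta & 4.4356 \\
111110 & 3.4547 & 0.7^2 + (2 \cdot 0.8^2 + 2 \cdot 0.5^2) \eta & 4.7358 \\
111111 & 2.4000 & 6 \cdot 0.5^2 \eta & 3.0667
\end{array}
$$
Every entry of the last column is less than $4.766$.
\end{proof}

\end{document}
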